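# Quantum Evaluation of the Riemann Zeta Function Below the Weyl Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Locating the zeros of the Riemann zeta function at a large height $t$ requires its values on the critical line. Existing quantum algorithms, including one based on dynamical quantum phase transitions, reach accuracy $\delta$ in time $t^{1/4+o(1)}/\delta$. Here, we lower the exponent to $3/19$ at every height and to $2/13$ at almost every height, on a quantum computer with random access memory. Both exponents are below the Weyl exponent $1/6$, and the second is half the exponent of Hiary's classical algorithm. The bounds are unconditional and include the cost of filling the memory. The algorithms sample whole blocks of the Riemann–Siegel sum, whose values are read from a shared table. The faster one never stores this table, but builds small parts of it in superposition.

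## I. Introduction

For $s=\beta+it$ in the critical strip, the Riemann–Siegel formula reduces $\zeta(s)$ to two Dirichlet sums of length $\sqrt{t/2\pi}$ [1]. Hiary evaluated $\zeta(\frac12+it)$ in time $t^{1/3+o(1)}$ using quadratic exponential sums, and in time $t^{4/13+o(1)}$ using a table of cubic sums [2,3]. A proof of the Riemann Hypothesis (RH) was announced in November 2026 [4]. It places the zeros on the critical line, but finding them there remains a computational problem.

Wei et al. [5] identified the zeros with dynamical quantum phase transitions of a system with a logarithmic spectrum. Simulating that system, they estimated $\zeta(s)$ to accuracy $\delta$ at cost $t^{(1-\beta)/2+o(1)}/\delta$. Tyagi [6] obtains the same bound, and argues that block decompositions cannot improve the query complexity of this approach. We know of no smaller quantum exponent in the literature. In both works the circuit handles one term of the sum at a time, so the cost is the sum of the absolute values of the terms.

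Here, we let the circuit compute an entire block, so that cancellation inside the block takes place before anything is estimated. Blocks with an essentially quadratic phase lead to the Weyl exponent $1/6$. To go below it, we show that longer blocks can be read from a small table, and that the blocks using a given part of the table can be indexed efficiently.

Several ingredients have earlier origins. Tabulating blocks by the fast Fourier transform (FFT) is Hiary's idea [2], and related reuse appears in the algorithms of Vishe [7] and Li [8]. Our Poisson summation step and our count of coinciding blocks adapt the Bombieri–Iwaniec method for bounding $\zeta$ [9,10]. We use Montanaro's mean estimator [11] in a nested, multilevel form similar to that of Refs. [12,13].

## II. Results

### A. Complexity of evaluating the zeta function

We use quantum circuits with quantum random access memory (QRAM), in which a word at a superposed address is read in polylogarithmic time. Running times include all classical preprocessing. Throughout, $t$ is large and $t^{-1}\le\delta\le1$. To *estimate* a number means to output it within additive error $\delta$ with probability at least $2/3$.

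**Theorem 1 (Every height).** *Fix $\varepsilon>0$. For $\frac12\le\beta\le1$, the value $\zeta(\beta+it)$ can be estimated in time*
$$O\big(\delta^{-1}\,t^{\,3(1-\beta)/(10-\beta)+\varepsilon}\big).$$
*On the critical line this is $O(\delta^{-1}t^{3/19+\varepsilon})$. The QRAM holds only classical data, written once.*

**Theorem 2 (Almost every height).** *Fix $\varepsilon>0$. There are $c>0$ and a set $\mathcal E\subset\mathbb R$, independent of $\delta$, which meets each interval $[k^2,(k+1)^2]$ in measure $O(k^{1-c})$, such that for $t\notin\mathcal E$ the value $\zeta(\frac12+it)$ can be estimated in time*
$$O\big(\delta^{-1}\,t^{2/13+\varepsilon}\big).$$
*This algorithm also uses random access to a register of $O(t^{1/13+\varepsilon})$ qubits.*

Both theorems also estimate Hardy's function $Z(t)$, whose zeros are the critical times in Ref. [5].

**Table I. Cost on the critical line**, omitting factors $t^\varepsilon$.

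| Method | Time | Exponent | Setting |
|---|---|---|---|
| Riemann–Siegel [1] | $t^{1/2}$ | 0.5 | classical |
| Hiary [2] | $t^{4/13}$ | 0.3077 | classical |
| Wei et al. [5], Tyagi [6] | $t^{1/4}/\delta$ | 0.25 | quantum circuit |
| Theorem 1 | $t^{3/19}/\delta$ | 0.1579 | QRAM, all $t$ |
| Theorem 2 | $t^{2/13}/\delta$ | 0.1538 | QRAM, almost all $t$ |

### B. Sampling blocks from a table

We outline the argument for $\beta=\frac12$. Cut the sum into about $J$ blocks of equal length in $\log n$. The vector of block sums has Euclidean norm $t^{o(1)}$, so mean estimation adds them with about $\sqrt J/\delta$ evaluations.

On each block the cubic part of the phase has size $R\approx t/J^3$. A continued fraction expansion assigns the block to one of $R^2$ *cells*. All blocks in a cell can be read from one *page* of $R$ numbers. The whole table therefore costs $R^3$, where the table of Ref. [2] costs $R^4$. Balancing $R^3=\sqrt J$ gives the exponent $3/19$.

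### C. Building pages in superposition

Next, take $J=R^4$ and arrange the blocks into about $R^2$ lists of length $R^2$, each of which needs only a few pages. An inner routine builds these pages in time $R$ and estimates the sum of the list in time $\sqrt{R^2}=R$. An outer routine calls it about $R/\delta$ times on a superposition of lists. The total is $R^2/\delta=t^{2/13}/\delta$.

The main difficulty is to find the members of a list without examining all $J$ blocks. We factor the continued fraction matrix of a block into a coarse part and a fine part, each drawn from a stored set of about $R^2$ matrices.

## III. Discussion

We have reduced the quantum exponent for evaluating $\zeta(\frac12+it)$ from $1/4$ to $3/19$, and to $2/13$ for almost all $t$. Theorem 1 is faster than Hiary's algorithm for $\delta>t^{-37/247+\varepsilon}$, whereas the earlier quantum bound requires $\delta>t^{-3/52}$.

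The gain below $1/6$ depends on QRAM. With $R=1$ the table is trivial, and the proof of Theorem 1 gives the exponent $(1-\beta)/3$ in the ordinary circuit model of Refs. [5,6]. The table also helps a classical computer, which can add all blocks in time about $R^3+J$. Against that benchmark our speedup is slightly less than quadratic.

For $t\in\mathcal E$, the second algorithm may return a wrong value without warning. Removing $\mathcal E$ would require cancellation within the lists at every height, which we cannot prove. Finally, the critical line is the case that matters most: under RH, a short Euler product already gives $\zeta(s)$ in classical time $t^{o(1)}$ when $\beta>\frac12$ and $\delta$ are fixed [14].

## IV. Methods

### A. Notation and cited results

Write $e(x)=e^{2\pi ix}$ and fix a small $\eta>0$. The notation $A\lesssim B$ means $A=O(t^{C\eta}B)$ with $C$ absolute, and at the end we take $\eta$ to be a small multiple of $\varepsilon$. Constants in $O$, $\ll$ and $\asymp$ may depend on $\eta$. A quantity is *negligible* if it is $O(t^{-A})$ for a sufficiently large absolute constant $A$. Numbers are carried to $O(\log t)$ bits, and all values are computed up to negligible error. Classical subroutines of quantum algorithms are run reversibly. Put
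$$\tau=t/2\pi,\qquad T=\lfloor\sqrt t\rfloor^2,\qquad \tau_0=T/2\pi .$$

We use four published results.

**(RS)** [1] With $D_\sigma=\sum_{n\le\sqrt\tau}n^{-\sigma-it}$, one has $\zeta(s)=D_\beta+\chi(s)\overline{D_{1-\beta}}+\rho$. Here $|\chi(s)|\asymp\tau^{1/2-\beta}$, and $\chi(s)$ and $\rho$ are computable in polylogarithmic time.

**(Q)** [11] Suppose a quantum or randomized subroutine outputs $Y$ with $\mathbb E|Y|^2\le v^2$, where $v\le t^{O(1)}$ is known. Then $\mathbb EY$ can be estimated, with negligible failure probability, using $\lesssim1+v/\delta$ calls to the subroutine and its inverse. In particular, a sum of $n$ numbers with Euclidean norm at most $V$ requires $\lesssim1+\sqrt n\,V/\delta$ evaluations.

**(W)** [15] $\int_0^U|\zeta(\frac12+iu)|^2du=U\log(U/2\pi)+(2\gamma-1)U+O(U^{131/416+\eta})$, where $\gamma$ is Euler's constant.

**(MV)** [16] $\int_U^{U+L}\big|\sum_{n\le L}c_nn^{-it}\big|^2dt\ll L\sum_n|c_n|^2$.

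### B. Decomposition into blocks

Let $K$ be a large multiple of $\lceil1/\eta\rceil$, and let $w$ be the $K$-fold convolution of the indicator of $[-\frac12,\frac12]$. It is a nonnegative, compactly supported piecewise polynomial of class $C^{K-2}$, and $\sum_jw(u-j)=1$.

Choose $\tau_0^{1/4}\le J\le\tau_0^{1/3}$, and put $R=\tau_0/J^3$ and $x_j=e^{j/J}$. For $\sigma\in\{\beta,1-\beta\}$, the *blocks* are
$$X_j=\sum_nw(J\log n-j)\,n^{-\sigma-it},\qquad J\le x_j\le e^{-K/J}\sqrt{\tau_0}.$$
There are $O(J\log t)$ of them.

By (RS), we need $\pi_\sigma D_\sigma$ to accuracy $O(\delta)$, where $\pi_\beta=1$ and $\pi_{1-\beta}=\tau^{1/2-\beta}$. In both cases,
$$\pi_\sigma x^{1/2-\sigma}\ll J^{1/2-\beta}\qquad(J\le x\le\sqrt\tau).\tag{1}$$

The difference $D_\sigma-\sum_jX_j$ has weights in $[0,1]$, supported on $n\le2J$ and on $\sqrt\tau-n\ll\sqrt\tau/J$. Apply (Q) to its individual terms, in dyadic pieces of the first range and in the whole second range. By (1), the cost is
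$$\lesssim\delta^{-1}\big(1+\pi_\sigma J^{1-\sigma}+\pi_\sigma\tau^{(1-\sigma)/2}/J\big)\ll\delta^{-1}J^{1-\beta}.\tag{2}$$
It remains to add the blocks.

**Lemma 1 (Norm of the blocks).** *If $J\ge t^{131/416}$, then $\sum_jx_j^{2\sigma-1}|X_j|^2\lesssim1$.*

The proof is in Supplementary Note 1.

### C. Evaluating blocks at every height

For rational $\alpha\ge\frac12$ and $L\ge2$, let $a/q$ be the last convergent of $\alpha$ whose predecessor $a'/q'$ satisfies $qq'\le L/\alpha$. The predecessor of the first convergent is $1/0$. We call $(a,q,a',q')$ the *edge of $\alpha$ at resolution $L$*. It satisfies
$$aq'-a'q=\pm1,\quad 0\le q'\le q,\quad qq'\le L/\alpha,\quad|\alpha-a/q|\le\alpha/L.\tag{3}$$
For the last inequality, either $\alpha=a/q$, or the next denominator $q''$ gives $|\alpha-a/q|\le1/(qq'')<\alpha/L$.

Let $\alpha_j$ be a fixed rational approximation to $\tau_0/(2x_j^2)$ with relative error at most $1/T$. The edge of block $j$ is the edge of $\alpha_j$ at resolution $J$. Put
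$$m=aq\asymp\alpha_jq^2,\qquad y=q'/q\ll J/m.$$
A block is *regular* if $J/R\le m\le JR$. Its *cell* consists of the sign in (3), the integer $\ell=\lfloor R\log m\rfloor$, and the integer $\lfloor yRe^{\ell/R}/J\rfloor$. A cell thus fixes $\log m$ within $1/R$ and $y$ within $O(J/(Rm))$. The regular blocks lie in an explicit set of $\lesssim R^2$ cells.

**Lemma 2 (Block evaluation).**

*(a) Every $X_j$ can be computed in time $\lesssim\sqrt R$, and in time $\lesssim1$ if the block is irregular.*

*(b) Each of the above cells has a page of $\lesssim R$ numbers, computable by a circuit of size $\lesssim R$. Given random access to the page, every regular $X_j$ in the cell can be computed in time $\lesssim1$.*

The proof is in Supplementary Note 2.

*Proof of Theorem 1.* Take $J=\tau_0^{3/(10-\beta)}$, so that $R^3=J^{1-\beta}$. Compute all pages classically, in time $\lesssim R^3$. Every block can now be evaluated in time $\lesssim1$.

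Since $3/(10-\beta)\ge6/19>131/416$, Lemma 1 applies. With (1), it shows that the vector $(\pi_\sigma X_j)_j$ has norm $\lesssim J^{1/2-\beta}$. By (Q), its sum can be estimated in time $\lesssim J^{1-\beta}/\delta$. Adding (2) completes the proof. ∎

### D. Evaluating blocks at almost every height

**Lemma 3 (Two-level summation).** *Let $z_{g,i}$, for $g\le G$ and $i\le n$, be complex numbers with $O(\log t)$ bits, where $G,n\le t^{O(1)}$. Suppose that for each $g$ a workspace can be prepared in time $D$, after which any $z_{g,i}$ can be computed in time $\lesssim1$. Put $S_g=\sum_iz_{g,i}$, and let a known $V\le t^{O(1)}$ satisfy*
$$\sum_g|S_g|^2+\sum_{g,i}|z_{g,i}|^2\le V^2.\tag{4}$$
*Then $\sum_gS_g$ can be estimated in time $\lesssim(D+\sqrt n)(1+\sqrt G\,V/\delta)$.*

**Lemma 4 (Lists of blocks).** *Let $R=\tau_0^{1/13}$ and $J=R^4$. After classical preprocessing in time $\lesssim R^2$, the regular blocks are partitioned into a set $\mathcal B$ and $(\log t)^{O(1)}$ families. The construction depends only on $T$ and has these properties.*

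*(i) $\mathcal B$ consists of the regular members of an indexed set of $\lesssim R^3$ blocks, each found from its index in time $\lesssim1$.*

*(ii) Each family $\mathcal F$ is arranged into $G$ lists of $\lesssim R^2$ entries, where $G|\mathcal F|\lesssim R^6$. An entry is a possibly empty set of $\lesssim1$ blocks, found from its address in time $\lesssim1$. Each block of $\mathcal F$ lies in exactly one entry.*

*(iii) The blocks of one list lie in $O(1)$ cells, found from the label of the list in time $\lesssim1$.*

The proofs are in Supplementary Notes 3 and 4.

*Proof of Theorem 2.* Take $\sigma=\frac12$ and the parameters of Lemma 4. These are constant on each window $k^2\le t<(k+1)^2$.

For a set $\mathcal A$ of blocks, write $\sum_{j\in\mathcal A}X_j=\sum_n\omega(n)n^{-1/2-it}$, where $0\le\omega\le1$. Block $j$ has $O(x_j/J)$ terms, so $\sum_n\omega(n)^2/n\ll|\mathcal A|/J$. By (MV), the mean of $|\sum_{j\in\mathcal A}X_j|^2$ over the window is $O(|\mathcal A|/J)$.

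For a family $\mathcal F$, let $z_{g,i}$ be the sum of the blocks in entry $i$ of list $g$. The left side of (4) then has mean $O(|\mathcal F|/J)\lesssim R^2/G$. Similarly, $\sum_j|X_j|^2$ has mean $O(\log t)$. Let $\mathcal E$ contain the heights at which one of these quantities exceeds $T^\eta$ times the stated bound on its mean. By Markov's inequality, $\mathcal E$ has measure $O(kT^{-\eta/2})$ in the window.

Suppose $t\notin\mathcal E$. We estimate each of the following parts to accuracy $\delta/(\log t)^{O(1)}$.

- For each family, use Lemma 3 with the pages of a list as its workspace. Here $D\lesssim R$, $n\lesssim R^2$ and $\sqrt G\,V\lesssim R$, so the cost is $\lesssim R^2/\delta$.
- For $\mathcal B$, (Q) and Lemma 2(a) give the cost $\lesssim R^{3/2}R^{1/2}/\delta$.
- For the irregular blocks, apply (Q) to all blocks with the regular ones replaced by zero. This and (2) cost $\lesssim\sqrt J/\delta$.

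The total is $\lesssim R^2/\delta\asymp t^{2/13}/\delta$. The quantum workspace has size $\lesssim R$. ∎

## Supplementary Information

### Supplementary Note 1: Norm of the blocks

*Proof of Lemma 1.* Put $W(u)=w(u)e^{(1/2-\sigma)u/J}$ and $\widehat W(z)=\int W(u)e^{uz}du$. For $|\Re z|\le1$, we have $\widehat W(z)\ll(1+|z|)^{2-K}$. Laplace inversion gives
$$x_j^{\sigma-1/2}X_j=\frac1{2\pi i}\int_{\Re z=1/J}\widehat W(z)\,e^{jz}\,\zeta(\tfrac12+it+Jz)\,dz.$$
Move the line to $\Re z=0$. The pole has $|\Im z|=t/J$, so its residue is negligible. What remains is a Fourier coefficient of the $2\pi$-periodization of $\widehat W(iv)\zeta(\frac12+it+iJv)$. Parseval's identity and the Cauchy–Schwarz inequality give
$$\sum_jx_j^{2\sigma-1}|X_j|^2\ll1+\int|\widehat W(iv)|\,|\zeta(\tfrac12+it+iJv)|^2dv.$$
The range $|v|>t^\eta$ is negligible, because $\zeta$ grows polynomially. By (W), the integral of $|\zeta|^2$ over each remaining unit interval of $v$ is $\lesssim1+t^{131/416}/J\ll1$. ∎

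### Supplementary Note 2: Construction of the pages

*Proof of Lemma 2.*

**Step 1: Poisson summation.** For a block with edge $(a,q,a',q')$, put
$$x=\sqrt{\tau q/2a},\qquad N=x/J,\qquad\theta=J\log x-j,\qquad\lambda=2N/q.$$
By (3), $\theta=O(1)$. Also
$$\lambda^2=2\tau/(J^2m)\asymp RJ/m.\tag{5}$$
Define
$$\varphi(u)=-\tau\Big[\log\Big(1+\frac uJ\Big)-\frac uJ+\frac{u^2}{2J^2}\Big],$$
$$\psi_\theta(u)=w\Big(\theta+J\log\Big(1+\frac uJ\Big)\Big)\Big(1+\frac uJ\Big)^{-\sigma}e(\varphi(u)),$$
and let $\Psi_\theta(v)=\int\psi_\theta(u)e(-uv)\,du$.

The support of $\psi_\theta$ is bounded. Since $\varphi'(u)=-\tau J^{-3}u^2/(1+u/J)$, the derivatives of $\varphi$ are $O(R)$ there. Integration by parts gives
$$\partial_\theta^i\partial_v^l\Psi_\theta(v)\ll(1+|v|/R)^{-K/2}\qquad(i,l\le K/10).\tag{6}$$

For $n=x+Nu$, the relation $a/q=\tau/(2x^2)$ gives the exact identity
$$w(J\log n-j)n^{-\sigma-it}=x^{-\sigma-it}e(-\tau/2)\,e\Big(\frac{an^2-4ax(n-x)}q\Big)\psi_\theta(u).\tag{7}$$
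Let $\mathfrak g(h)=q^{-1}\sum_{n\bmod q}e((an^2+hn)/q)$. This quadratic Gauss sum is computable in polylogarithmic time [3]. Poisson summation yields
$$X_j=x^{-\sigma-it}e(-\tau/2)\,N\sum_{h\in\mathbb Z}\mathfrak g(h)\,e(-hx/q)\,\Psi_\theta\big(N(h+4ax)/q\big).\tag{8}$$

By (3), $\bar a=\pm q'$ is an inverse of $a$ modulo $q$. The substitution $n\mapsto n+\bar ak$ shows that
$$\mathfrak g(h+2k)=\mathfrak g(h)\,e\big(-\bar a(k^2+hk)/q\big).$$
Set $h_\nu=\lceil-4ax\rceil+\nu$ for $\nu=0,1$, and write $h=h_\nu+2k$. The sum in (8) becomes
$$\sum_{\nu=0,1}\mathfrak g(h_\nu)\,e(-h_\nu x/q)\,F(\lambda,\mp y,\kappa_\nu,\mu_\nu,\theta),\tag{9}$$
where $\kappa_\nu=(h_\nu+4ax)/2\in[0,1)$, $\mu_\nu=-(\bar ah_\nu+2x)/q\bmod1$, and
$$F(\lambda,Y,\kappa,\mu,\theta)=\sum_{k\in\mathbb Z}e(Yk^2+\mu k)\,\Psi_\theta(\lambda(k+\kappa)).$$
The function $F$ is the same for all blocks.

**Step 2: Computing the integrals.** We claim that $\int\psi_\theta(u)e(c_2u^2+c_1u)\,du$ is computable in time $\lesssim1$ for real $c_1,c_2\ll t^{O(1)}$.

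Let $f$ be the full phase, so that $(1+u/J)f'(u)$ is a polynomial of degree at most two. On each of the $K$ intervals of the spline, the amplitude extends to a bounded analytic function on a complex unit neighbourhood. Discard the points at negligible distance from the complex roots of $f'$. Cut the rest into $O(\log t)$ intervals $I$, with $10|I|$ at most $1$ and at most the distance from $I$ to the roots. On the complex $|I|$-neighbourhood of $I$, we then have $|f'|\asymp\Lambda_I$ for some $\Lambda_I$.

If $\Lambda_I|I|\le t^\eta$, cut $I$ into $\lceil t^{2\eta}\rceil$ parts and integrate a Taylor polynomial of bounded degree on each. Otherwise, integrate by parts a bounded number of times. By Cauchy's estimates, each step gains a factor $O(t^{-\eta})$, and the boundary terms are explicit. Both methods leave a negligible error.

**Step 3: Tabulation.** Fix a cell and put $H=R/\lambda_0$, where $\lambda_0$ is a value of $\lambda$ in that cell. By (5), $1\ll H\ll R$ and $H^2\asymp Rm/J$. Use the rescaled variables
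$$R\log\lambda,\qquad H^2Y,\qquad\lambda_0\kappa,\qquad H\mu,\qquad\theta.$$
For blocks in the cell, they range over intervals of lengths $O(1)$, $O(1)$, $\lambda_0$, $H$ and $O(1)$.

Differentiate $F$ termwise in these variables. Each derivative introduces a factor $O((1+|k|/H)^2)$, and possibly a derivative of $\Psi_\theta$. By (6), all mixed derivatives of order at most $K/100$ in each variable are $O(H)$.

The page consists of the values of $F$ on a grid of spacing $\asymp t^{-\eta}$ that covers these intervals with a small margin. It has $\lesssim\lambda_0H=R$ entries. Local tensor-product Lagrange interpolation reads a bounded number of entries and has error $O(Ht^{-\eta K/100})$, which is negligible. With (8) and (9), this gives $X_j$ in time $\lesssim1$.

To build the page, fix one of the $\lesssim\lambda_0$ grid choices of $(\lambda,Y,\kappa,\theta)$. Terms with $|k|>t^\eta H$ are negligible. Compute the others by Step 2, and obtain all grid values of $\mu$ with one FFT, in time $\lesssim H$. The total is $\lesssim R$. The layout of the circuit depends only on the dyadic range of $m$. This proves (b).

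**Step 4: Evaluation without a page.** By (6), only $\lesssim1+R/\lambda$ terms of (8) matter. By (5), this proves (a) when $m\le J$.

For $m>J$, it suffices by (5) to give a method of cost $\lesssim1+\lambda$. If $q'=0$, then $q=1$ and the block has $O(1+\lambda)$ terms. Otherwise, substitute $a/q=a'/q'\pm1/(qq')$ in the term $an^2/q$ of (7), and apply Poisson summation modulo $q'$.

The function $\Psi_\theta$ is then replaced by the Fourier transform of $\psi_\theta(u)e(\pm N^2u^2/(qq'))$. This transform decays as in (6), with $R+N^2/(qq')$ in place of $R$, and it is sampled at spacing $N/q'$. The number of terms that matter is therefore
$$\lesssim1+Rq'/N+N/q.$$
Since $qq'\le J/\alpha_j\asymp N^2/R$, this is $\lesssim1+\lambda$. Step 2 computes each term. ∎

### Supplementary Note 3: Two-level summation

*Proof of Lemma 3.* Put $\nu_g^2=\sum_i|z_{g,i}|^2$. Once the workspace for $g$ is ready, two subroutines are available.

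First, maximum finding [17] gives $z_*=\max_i|z_{g,i}|$ with $\lesssim\sqrt n$ evaluations. If $z_*\ne0$, the mean of $|z_{g,i}|^2/z_*^2$ is at least $1/n$. Amplitude estimation [18] determines this mean to a small constant relative error with $\lesssim\sqrt n$ evaluations. We obtain a power of two $\hat\nu\in[\nu_g,4\nu_g]$, or $\hat\nu=0$ if the list vanishes. There are $O(\log t)$ possible values of $\hat\nu$.

Second, given $\hat\nu>0$, (Q) returns an estimate $\hat S_k$ of $S_g$ with error at most $2^{-k}\hat\nu$, using $\lesssim2^k\sqrt n$ evaluations. Put $\hat S_{-1}=0$. We clip all outputs at a fixed power of $t$ and amplify the success probabilities, so failures change the moments below negligibly.

For integers $p$ and $k\ge0$, define a subroutine with output $Y_{p,k}$. It chooses $g$ uniformly, prepares the workspace and computes $\hat\nu$. If $\hat\nu\ne2^p$, it outputs zero. Otherwise it outputs $G(\hat S_k-\hat S_{k-1})$. Its cost is $\lesssim D+2^k\sqrt n$, and (4) gives
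$$\mathbb E|Y_{p,k}|^2\ll4^{-k}GV^2.$$

Let $L\ge0$ be minimal with $2^L\ge8\sqrt G\,V/\delta$. Given $g$ and $\hat\nu$, the law of $\hat S_k$ is the same in both levels where it occurs. The expectations therefore telescope, and up to a negligible error
$$\Big|\sum_p\sum_{k\le L}\mathbb EY_{p,k}-\sum_gS_g\Big|\le2^{2-L}\sum_g\nu_g\le2^{2-L}\sqrt G\,V\le\delta/2.$$
Estimate each of these $O(\log^2t)$ means by (Q), to accuracy a small multiple of $\delta/\log^2t$. Each costs
$$\lesssim(1+2^{-k}\sqrt G\,V/\delta)(D+2^k\sqrt n)\ll(1+\sqrt G\,V/\delta)(D+\sqrt n).\qquad∎$$

### Supplementary Note 4: Construction of the lists

*Proof of Lemma 4.* We give each block an address, computable from $j$ in time $\lesssim1$. It then suffices to recover $\lesssim1$ candidate blocks from an address, since we can keep those whose family and address match. Floors are always computed by the same fixed-precision routine. By (3), a given $a/q$ belongs to $O(1)$ blocks, which are easily found.

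**Case 1: $\alpha_j\ge R$.** A family fixes the sign in (3) and dyadic ranges $\alpha_j\in[\alpha_0,2\alpha_0)$ and $q\in[Q,2Q)$. Put $p=\lfloor4Q^2y\rfloor$ and $\ell=\lfloor R\log m\rfloor$. Then $\ell$ takes $O(R)$ values, and $0\le p<S=\lfloor4J/\alpha_0\rfloor+1$.

Distinct fractions with denominators below $2Q$ differ by more than $1/(4Q^2)$. Hence $p$ determines $q'/q$, which Euclid's algorithm recovers. This also gives $a\bmod q$.

Next, $\ell$ confines $a/q=m/q^2$ to an interval of length $O(\alpha_0/R)$. This leaves $O(\alpha_0/R)$ values of $a$ in a known progression, and $O(J/R)$ values of $j$ in a known interval. Numbering the shorter range gives an index $i\le I\asymp\min(\alpha_0,J)/R$. The address $(p,\ell,i)$ determines $j$ up to $O(1)$ choices, and $SI\ll R^3$.

A list fixes $\ell$, a range of $\lceil S/R\rceil$ consecutive values of $p$, and a range of at most $\lceil R^2\rceil$ consecutive values of $i$.

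- If $S\ge R$, then $I\ll R^2$. There are $O(R^2)$ lists, each with $O(SI/R)=O(R^2)$ entries. Within a list, $y$ varies by $O(S/(RQ^2))=O(J/(Rm))$.
- If $S<R$, there are $O(RS(1+I/R^2))=O(R^2)$ lists, each with $O(R^2)$ entries. Within a list, $y$ is constant.

Since $|\mathcal F|\ll R^4$, properties (ii) and (iii) follow.

**Case 2: $\alpha_j<R$.** Divide these blocks into $\lesssim R^2$ *runs* of $\lceil R^2\rceil$ consecutive blocks, the last possibly shorter. For each run, let $\alpha$ be the first $\alpha_j$, and store its edge $(b,r,b',r')$ at resolution $R^2$. Put $m_1=br\asymp\alpha r^2$ and $z=r'/r\ll R^2/m_1$.

The values of $\log\alpha$ are spaced $\asymp R^{-2}$ apart, so a given $b/r$ belongs to $O(1)$ runs. Every block in a run satisfies
$$|a/q-b/r|\ll\alpha/R^2.\tag{10}$$

**Step 1: Bad runs.** Call a run *good* if $R\le m_1\le R^3$. By the divisor bound, $\lesssim R$ runs have $m_1<R$.

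If $m_1>R^3$, then $r\gg R$, so $r'\ge1$ and $b'/r'\asymp\alpha$. Put $m_2=b'r'$. Since $m_1m_2\asymp(\alpha rr')^2\ll R^4$, we have $m_2\ll R$. The relative distance from $\alpha$ to $b'/r'$ is $O((R^3m_2)^{-1/2}+R^{-2})$. Thus a given $b'/r'$ belongs to $O(1+\sqrt{R/m_2})$ such runs. Summing over $b'r'\ll R$ again gives $\lesssim R$ runs.

Store the bad runs and let $\mathcal B$ be their regular blocks. This proves (i).

**Step 2: Factoring the edge.** For a regular block in a good run, write
$$\begin{pmatrix}a&a'\\q&q'\end{pmatrix}=\Gamma\gamma,\qquad\Gamma=\begin{pmatrix}b&b'\\r&r'\end{pmatrix},\qquad\gamma=\begin{pmatrix}c&c'\\d&d'\end{pmatrix}.$$
Then $\gamma$ is an integer matrix of determinant $\pm1$, and
$$q=cr+dr',\qquad|cq'-c'q|=r',\qquad|dq'-d'q|=r.\tag{11}$$
Using $|d|=|ar-bq|$, (10), (11) and $\alpha rr'\le R^2$, we obtain
$$|d|\ll\frac{\alpha qr}{R^2},\qquad|c|\ll\frac qr,\qquad|c'|\le y|c|+\frac{r'}q,\qquad|d'|\le y|d|+\frac rq.\tag{12}$$
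Hence $|cd'|\ll\alpha qq'/R^2+1\ll R^2$.

We also have $R^3\le m\le R^5$, $q/r\asymp\sqrt{m/m_1}$ and $\alpha qr\asymp\sqrt{mm_1}$. It follows that $1\ll q/r\ll R^2$, and that all entries of $\gamma$ are $O(R^2)$.

Let $\mathcal G$ be the set of integer matrices of determinant $\pm1$ whose entries and product $cd'$ obey these $O(R^2)$ bounds. The products $cd'$ and $c'd$ differ by one. The divisor bound counts $\lesssim R^2$ members with no zero entry, and only $O(R^2)$ members have a zero entry. A sieve lists $\mathcal G$ in time $\lesssim R^2$.

By (11), either $|c|r\ge q/2$ or $|d|r'\ge q/2$. Call $c'/c$ the *key* if the first inequality holds, and $d'/d$ the key otherwise. In both cases, (11) gives
$$|y-\text{key}|\le2rr'/q^2\ll R^2/m.\tag{13}$$

**Step 3: Addresses.** A family fixes the type of key, the signs of both edges, and dyadic ranges $\alpha\asymp\alpha_0$, $m\asymp M$ and $m_1\asymp M_1$.

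Take the members of $\mathcal G$ whose key of the chosen type is defined and is $O(R^4/M)$. Sort them by key. Cut the sorted array into *chunks* of at most $R$ matrices whose keys differ by at most $R^3/M$. There are $\lesssim R$ chunks.

Sort the good runs with the given $\alpha_0$, $M_1$ and sign into *buckets* labelled by
$$p=\lfloor zM_1/R\rfloor\ll R,\qquad\ell_1=\lfloor R\log m_1\rfloor.$$
Refine the family by requiring the size of the bucket to lie in a dyadic range $[B,2B)$. Let $i<2B$ be the rank of a run within its bucket. All these arrays are built in time $\lesssim R^2$.

By (10) and (11), $m/m_1=(c+dz)^2(1+O(R^{-2}))$. Replacing $z$ by $z_p=pR/M_1$ changes $c+dz=q/r$ by a relative amount at most $|d|Rr/(M_1q)$. By (12), this is $O(1/R)$. Therefore
$$\ell':=\ell_1+\lfloor2R\log(c+dz_p)\rfloor=R\log m+O(1).\tag{14}$$

Place the block in the list labelled $(\text{chunk},\ell',i)$, at the position given by $p$ and the rank of $\gamma$ in its chunk. This address determines $\gamma$, and then $\ell_1$ by (14). From these we obtain the bucket, the run, $\Gamma$, and finally $a/q$, which leaves $O(1)$ candidates.

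There are $G\lesssim R^2B$ lists, each with $O(R^2)$ entries. Equations (13) and (14) prove (iii). It remains to show that $|\mathcal F|\ll R^4/B$.

**Step 4: Counting coincidences.** We show that $O(R^2)$ ordered pairs of runs share a bucket. Then $O(R^2/B)$ runs lie in buckets of size at least $B$, which gives the required bound. The argument is a form of the Bombieri–Iwaniec second spacing estimate [9,10].

Mark the second run of a pair with a star, and write
$$\Gamma_*\Gamma^{-1}=\begin{pmatrix}A&E\\C&D\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z).$$
This matrix and the first run determine the second run up to $O(1)$ choices. Put $\xi=b/r$ and $\xi_*=b_*/r_*$. Both are $\asymp\alpha_0$, and $1\ll\alpha_0\ll R$. We have
$$|C|=rr_*|z-z_*|\ll R/\alpha_0,\qquad v:=C\xi+D=r_*/r\asymp1,\qquad A=C\xi_*+1/v.$$
Sharing a bucket also implies
$$v(A\xi+E)/\xi=m_{1*}/m_1=1+O(1/R).\tag{15}$$

If $C=0$, then $A=D=1$, and (15) gives $E\ll\alpha_0/R\ll1$. These $O(1)$ matrices contribute $O(R^2)$ pairs.

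If $C\ne0$, then $A,D\ll|C|\alpha_0$ and $AD\equiv1\pmod C$. There are thus $O(|C|\alpha_0^2)$ matrices for each $C$. Fix one. Since $A\xi+E=(Av-1)/C$, equation (15) becomes
$$P(v):=Av^2-2v+D\ll|C|\alpha_0/R.$$
At every value $v$ arising from a pair, $P'(v)=2C\xi_*v$ has the sign of $C$ and size $\asymp|C|\alpha_0$. As $P'$ is linear, the same holds between any two such values. These values therefore lie in an interval of length $O(1/R)$.

It follows that $\xi$ lies in an interval of length $O(1/(R|C|))$, which allows $O(1+R/(\alpha_0|C|))=O(R/(\alpha_0|C|))$ runs. The number of pairs with $C\ne0$ is then
$$\ll\sum_{0<|C|\ll R/\alpha_0}|C|\alpha_0^2\cdot\frac R{\alpha_0|C|}\ll R^2.$$
Hence $G|\mathcal F|\lesssim R^6$, which proves (ii). ∎
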